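\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\Ds}{(-\Delta)^s}
\newcommand{\de}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\ov}{\overline}

\begin{document}

\title[A short proof of nonradial nondegeneracy]{A short proof of nonradial nondegeneracy for positive solutions of fractional semilinear equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fall and Weth proved that positive solutions of $\Ds u+\lambda u=u^p$ are nonradially nondegenerate in the unit ball and, up to translations, in $\R^N$. We give a short proof of their theorem in the full range of parameters. It works in the weak formulation and rests on two truncations of odd functions. It needs no Hopf lemma, no Picone or Pohozaev type identity, no spherical harmonics, no boundary regularity and no regularity of eigenfunctions.
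\end{abstract}

\maketitle

\section{Introduction}

Fix $N\ge1$ and $s\in(0,1)$, and let $\Omega$ be either $\R^N$ or the unit ball $B\subset\R^N$. We study the linearization of the problem
\begin{equation}\label{eq:P}
\Ds u+\lambda u=u^p\quad\text{in $\Omega$},\qquad u>0\quad\text{in $\Omega$},\qquad u\in\cH^s(\Omega),
\end{equation}
where $\cH^s(\Omega)$ consists of the functions in $H^s(\R^N)$ that vanish outside $\Omega$. We take $1<p<2^*_s-1$, with $2^*_s=\frac{2N}{N-2s}$ if $N>2s$ and $2^*_s=\infty$ otherwise. We take $\lambda>0$ if $\Omega=\R^N$, and $\lambda>-\lambda_1(B)$ if $\Omega=B$, where $\lambda_1(B)$ is the first Dirichlet eigenvalue of $\Ds$. The bilinear form of $\Ds$ is
\[
[a,b]_s=\frac12\iint_{\R^N\times\R^N}(a(x)-a(y))(b(x)-b(y))K(x-y)\,dxdy,
\]
with $K(x)=c_{N,s}|x|^{-N-2s}$, and we write $[a]_s^2=[a,a]_s$. The value of the constant $c_{N,s}>0$ plays no role below. With $f(t):=t^p-\lambda t$, the equation in \eqref{eq:P} means that
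\begin{equation}\label{eq:weak}
[u,\varphi]_s=\int f(u)\varphi\,dx\qquad\text{for all $\varphi\in\cH^s(\Omega)$.}
\end{equation}
Integrals without a specified domain are taken over $\R^N$.

We use the following standard facts, on which the earlier proofs also rely. Every solution of \eqref{eq:P} is \emph{bounded, radial and nonincreasing in $|x|$}. For $\Omega=B$, see \cite{RSV} for the boundedness and \cite[Theorem 1.1]{JW} for the rest. For $\Omega=\R^N$, this holds after a translation, and moreover $\nabla u\in L^2(\R^N)$; see \cite[Proposition 3.1]{FLS}. As in \cite{FW}, the origin is always the center of symmetry of $u$.

Let $H^s_{nr}(\R^N)$ be the orthogonal complement of the radial functions in $H^s(\R^N)$ for the scalar product $[a,b]_s+\int ab\,dx$. If $N=1$, radial means even. Put $\cH^s_{nr}(B):=H^s_{nr}(\R^N)\cap\cH^s(B)$ and, if $\Omega=\R^N$,
\[
\cM_u:=\Bigl\{w\in H^s_{nr}(\R^N)\,:\,\int u^{p-1}(\de_{x_i}u)\,w\,dx=0\ \text{ for $i=1,\dots,N$}\Bigr\}.
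\]
Our aim is a simple proof of the following theorem of Fall and Weth \cite[Theorem 1.1]{FW}.

\begin{theorem}\label{th:main}
Let $u$ solve \eqref{eq:P}. Then there is $\ov\Lambda>p$ such that the inequality
\[
[w]_s^2+\lambda\int w^2\,dx\ \ge\ \ov\Lambda\int u^{p-1}w^2\,dx
\]
holds
\begin{itemize}
\item[(i)] for all $w\in\cH^s_{nr}(B)$, if $\Omega=B$;
\item[(ii)] for all $w\in\cM_u$, if $\Omega=\R^N$.
\end{itemize}
\end{theorem}

In particular, every solution $w\in\cH^s(\Omega)$ of the linearized equation $\Ds w+\lambda w=pu^{p-1}w$ is radial if $\Omega=B$, and is the sum of a radial function and a directional derivative of $u$ if $\Omega=\R^N$. The theorem is the starting point for the uniqueness results of \cite{FW}, which we do not revisit.

The earlier proofs compare an eigenfunction $w$ with a derivative $\de_eu$. In the ball, this derivative is singular at the boundary and does not lie in $H^s(\R^N)$. Fall and Weth use a Picone identity involving $w/\de_eu$. To control this quotient they need smoothness of $w$, a Hopf lemma on the hyperplane $\{x\cdot e=0\}$ and a cut-off argument. They exclude the case of equality by means of the Hopf lemma on $\de B$ and the boundary asymptotics of $\nabla u$. In $\R^N$, they combine the different directions $e$ by solving a functional equation on the sphere. An independent argument for bounded domains is due to Dieb, Ianni and Salda\~na \cite{DIS}. It uses polarization, a Hopf lemma for antisymmetric functions and the integration by parts formula of Ros-Oton and Serra \cite{RS}. In $\R^N$ one can also use the Perron--Frobenius theory of \cite{FL,FLS} in each sector of spherical harmonics and then compare the sectors; see also \cite[Section 3.1]{LS}.

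Our proof rests on three observations. First, for $0<h<1$ the two maps $x\mapsto(1-h)x\pm he$ send $\Omega$ into itself. The corresponding difference quotient $v_h$ of $u$ therefore lies in $H^s(\R^N)$ and solves an approximate linearized equation in all of $\Omega$. A truncation of $w-tv_h$, $t\geq 0$, then shows that a first odd eigenfunction $w$ with eigenvalue at most $p$ is a multiple of $\de_eu$. Second, $\de_eu$ cannot be such an eigenfunction in the ball: since $\Ds u<0$ outside $\ov B$, another truncation would lower its energy. Third, $\cM_u$ is invariant under reflections, so a single direction $e$ suffices in $\R^N$ as well.

Several ingredients are borrowed. The passage to odd functions is the one used in \cite{FW,DIS} and, for $s=1$, in \cite{DGP}. Lemma~\ref{lem:trunc} is a variant of a computation of Jarohs and Weth \cite[Section 3]{JW}, and odd truncations of $\de_eu$ serve as test functions in \cite{FFTW}. Apart from the dilation, $v_h$ is the comparison function of the moving plane method. Proving that two functions are proportional because their linear combinations do not change sign is the classical way to show that a first eigenvalue is simple. Finally, the second truncation is a variational form of the fact, related to Kato's inequality \cite{K}, that a nonnegative solution extended by zero is a subsolution.

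Section~\ref{sec:prelim} contains two elementary lemmas. Section~\ref{sec:comp} compares odd eigenfunctions with $\de_eu$, and Section~\ref{sec:nondeg} completes the proof of Theorem~\ref{th:main}.

\section{Preliminaries}\label{sec:prelim}

From now on, $u$ is a fixed solution of \eqref{eq:P}. For $\Lambda\in\R$ and $a,b\in H^s(\R^N)$ we set
\[
Q_\Lambda(a,b):=[a,b]_s+\int(\lambda-\Lambda u^{p-1})\,ab\,dx .
\]
Thus $Q_p(a,b)=[a,b]_s-\int f'(u)ab\,dx$, and
\begin{equation}\label{eq:mono}
Q_\Lambda(a,b)\ge Q_p(a,b)\qquad\text{if $\Lambda\le p$ and $ab\ge0$.}
\end{equation}

\begin{lemma}\label{lem:min}
For every closed subspace $Y\neq\{0\}$ of $\cH^s(\Omega)$, the infimum
\[
\Lambda(Y):=\inf_{w\in Y\setminus\{0\}}\frac{Q_0(w,w)}{\int u^{p-1}w^2\,dx}
\]
is attained. A function $w\in Y\setminus\{0\}$ is a minimizer if and only if $Q_{\Lambda(Y)}(w,\varphi)=0$ for all $\varphi\in Y$.
\end{lemma}

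\begin{proof}
By the assumption on $\lambda$, the form $Q_0$ is an equivalent scalar product on $\cH^s(\Omega)$. Since $u$ is bounded and tends to zero at infinity, the denominator is sequentially weakly continuous by Rellich's theorem. So a minimizer exists. The second claim follows from the Cauchy--Schwarz inequality for the form $Q_{\Lambda(Y)}$, which is nonnegative on $Y$.
\end{proof}

Given a unit vector $e$, let $H:=\{x\cdot e>0\}$ and let $\sigma$ be the reflection at $\de H$. We call $z$ \emph{odd} if $z\circ\sigma=-z$. In this case, $z_+$ and $z_-$ denote the \emph{odd} functions determined by
\[
z_\pm=\max\{\pm z,0\}\qquad\text{in $H$.}
\]
Then $z=z_+-z_-$ and $z_+z_-=0$. We also put
\[
J(x,y):=K(x-y)-K(x-\sigma y)>0\qquad\text{for $x,y\in H$.}
\]

\begin{lemma}\label{lem:trunc}
If $z\in H^s(\R^N)$ is odd, then $z_\pm\in H^s(\R^N)$, $[z_\pm]_s\le[z]_s$, and
\[
[z_+,z_-]_s=-2\iint_{H\times H}z_+(x)z_-(y)J(x,y)\,dxdy .
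\]
\end{lemma}

\begin{proof}
For odd functions $a,b$, reflecting both variables into $H$ gives
\[
[a,b]_s=\iint_{H\times H}\Bigl((a(x)-a(y))(b(x)-b(y))J(x,y)+4a(x)b(x)K(x-\sigma y)\Bigr)dxdy .
\]
If $a=b$, both terms are nonnegative and the identity holds in $[0,\infty]$. Neither term increases when $a=b=z$ is replaced by $a=b=z_\pm$, which proves the first two claims. For the last one, take $a=z_+$ and $b=z_-$.
\end{proof}

\section{A comparison result for odd eigenfunctions}\label{sec:comp}

We keep $e$ fixed and regard $v:=-\de_eu$ as a distribution on $\R^N$. For $0<h<1$ we define
\[
T_\pm x:=(1-h)x\pm he,\qquad v_h:=\frac{u\circ T_--u\circ T_+}{2h}\in H^s(\R^N).
\]
Since $u$ is radial and nonincreasing, $v_h$ is odd and $v_h\ge0$ in $H$.

\begin{lemma}\label{lem:vh}
We have $v_h\to v$ in $\cD'(\R^N)$ as $h\to0$. Moreover,
\[
Q_p(v_h,\varphi)=\int r_hv_h\varphi\,dx\qquad\text{for all $\varphi\in\cH^s(\Omega)$,}
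\]
where the functions $r_h$ are uniformly bounded and tend to zero a.e.\ as $h\to0$.
\end{lemma}

\begin{proof}
For $\varphi\in C^\infty_c(\R^N)$, a change of variables gives
\[
\int v_h\varphi\,dx=(1-h)^{-N}\int u\,\frac{\varphi\circ T_-^{-1}-\varphi\circ T_+^{-1}}{2h}\,dx\ \longrightarrow\ \int u\,\de_e\varphi\,dx .
\]
Now let $\varphi\in\cH^s(\Omega)$. Since $T_\pm(\Omega)\subset\Omega$, we may test \eqref{eq:weak} with $\varphi\circ T_\pm^{-1}$. By scaling, this yields
\[
[u\circ T_\pm,\varphi]_s=(1-h)^{2s}\int f(u\circ T_\pm)\varphi\,dx .
\]
Subtracting these two equations, we obtain the asserted identity with
\[
r_h:=(1-h)^{2s}\int_0^1f'\bigl(\theta\,u\circ T_-+(1-\theta)\,u\circ T_+\bigr)\,d\theta-f'(u).
\]
These functions have the stated properties because $f\in C^1([0,\infty))$ and $u$ is bounded and, being monotone in $|x|$, continuous a.e.
\end{proof}

Let $X$ be the space of odd functions in $\cH^s(\Omega)$.

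\begin{proposition}\label{prop:comp}
Suppose that $\Lambda:=\Lambda(X)\le p$. Then $v\in X$, and the minimizers for $\Lambda(X)$ are precisely the nonzero multiples of $v$.
\end{proposition}

\begin{proof}
Let $w$ be a minimizer, fix $t\ge0$, and put $z:=w-tv_h$. Since $tv_h\ge0$ in $H$, we have
\[
|z_+|\le|w|\qquad\text{and}\qquad0\le tv_hz_+\le w^2\qquad\text{in $\R^N$.}
\]
In particular $z_+\in X$, so $Q_\Lambda(z_+,z_+)\ge0$ and $Q_\Lambda(w,z_+)=0$. Writing $z_-=z_+-w+tv_h$ and using \eqref{eq:mono} and Lemma~\ref{lem:vh}, we find
\[
[z_+,z_-]_s=Q_\Lambda(z_+,z_-)\ge tQ_\Lambda(v_h,z_+)\ge tQ_p(v_h,z_+)\ge-\int|r_h|w^2\,dx .
\]
By Lemma~\ref{lem:trunc} and dominated convergence, it follows that
\begin{equation}\label{eq:inter}
\iint_{H\times H}z_+(x)z_-(y)J(x,y)\,dxdy\to0\qquad\text{as $h\to0$.}
\end{equation}

We claim that the distribution $w-tv$ is nonnegative or nonpositive in $H$. If not, there are nonnegative $\varphi_\pm\in C^\infty_c(H)$ with $\pm\langle w-tv,\varphi_\pm\rangle>0$. Since $z\to w-tv$ in $\cD'(\R^N)$, both integrals $\int z_\pm\varphi_\pm\,dx\ge\pm\int z\varphi_\pm\,dx$ stay bounded away from zero as $h\to0$. This contradicts \eqref{eq:inter}, because $J(x,y)\ge\delta\varphi_+(x)\varphi_-(y)$ for some $\delta>0$. Replacing $w$ by $-w$, we obtain the claim for $t<0$ as well.

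Thus the two closed sets
\[
\{t\in\R:\ w-tv\ge0\text{ in $H$}\}\qquad\text{and}\qquad\{t\in\R:\ w-tv\le0\text{ in $H$}\}
\]
cover $\R$. Neither is all of $\R$, since $v\not\equiv0$ in $H$. As $\R$ is connected, they have a common point $t$. Then $w=tv$ in $H$, and $t\ne0$.

It follows that on almost every line parallel to $e$, the function $u$ is locally absolutely continuous up to $\de H$ from either side, with derivative $-w/t$. It has no jump at $\de H$, since $u\circ\sigma=u$. Hence $v=w/t$ in $\R^N$.
\end{proof}

\section{Nonradial nondegeneracy}\label{sec:nondeg}

Let $Y:=\cH^s_{nr}(B)$ if $\Omega=B$, and $Y:=\cM_u$ if $\Omega=\R^N$. Theorem~\ref{th:main} asserts that $\Lambda(Y)>p$. We assume that $\Lambda(Y)\le p$ and derive a contradiction in each case.

Let $w_0$ be a minimizer for $\Lambda(Y)$. It is not radial, and reflections generate $O(N)$. So we can choose $e$ such that
\[
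w:=w_0-w_0\circ\sigma\neq0 .
\]
The forms $Q_\Lambda$ and the space $Y$ are invariant under $\sigma$; for $\cM_u$, this is because the span of $\de_{x_1}u,\dots,\de_{x_N}u$ is invariant. By Lemma~\ref{lem:min}, the function $w\in X\cap Y$ is again a minimizer for $\Lambda(Y)$. Therefore
\begin{equation}\label{eq:chain}
\Lambda:=\Lambda(X)\le\Lambda(Y)\le p .
\end{equation}
By Proposition~\ref{prop:comp}, $v=-\de_eu$ belongs to $X\setminus\{0\}$ and satisfies $Q_\Lambda(v,v)=0$. As $v\in H^s(\R^N)$ and $\de_e(f(u))=-f'(u)v$, we can move the derivative onto a test function:
\begin{equation}\label{eq:parts}
Q_p(v,\eta)=[u,\de_e\eta]_s-\int f(u)\,\de_e\eta\,dx\qquad\text{for all $\eta\in C^\infty_c(\R^N)$.}
\end{equation}

\subsection{The case of the ball}

\begin{proof}[Proof of Theorem~\ref{th:main}(i)]
Choose a radially nonincreasing function $\psi\in C^\infty_c(B)\setminus\{0\}$ and put
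\[
\eta(x):=\int_0^2\bigl(\psi(x-\tau e)-\psi(x+\tau e)\bigr)\,d\tau .
\]
Like $v$, the function $\eta\in C^\infty_c(\R^N)$ is odd and nonnegative in $H$. Moreover $\de_e\eta=2\psi-\zeta$, where $\zeta:=\psi(\cdot-2e)+\psi(\cdot+2e)\ge0$ is supported outside $\ov B$. In \eqref{eq:parts}, the contribution of $2\psi$ vanishes by \eqref{eq:weak}, and $f(u)\zeta=0$. Together with \eqref{eq:mono}, this gives
\begin{equation}\label{eq:pos}
Q_\Lambda(v,\eta)\ge Q_p(v,\eta)=-[u,\zeta]_s=\iint u(x)\zeta(y)K(x-y)\,dxdy>0 .
\end{equation}
Now let $z:=v-\eps\eta$ with $\eps>0$. Then $|z_+|\le|v|$ and $|z_-|\le\eps|\eta|$. In particular $z_+\in X$. Since $[z_+]_s\le[z]_s$ and $z_+^2=z^2-z_-^2$, we obtain
\[
0\le Q_\Lambda(z_+,z_+)\le Q_\Lambda(z,z)+O(\eps^2)=-2\eps\,Q_\Lambda(v,\eta)+O(\eps^2).
\]
For small $\eps$, this contradicts \eqref{eq:pos}.
\end{proof}

\subsection{The case of the whole space}

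\begin{proof}[Proof of Theorem~\ref{th:main}(ii)]
Here the right-hand side of \eqref{eq:parts} vanishes for every $\eta$, by \eqref{eq:weak}. By density, $Q_p(v,v)=0$, and so $\Lambda=p$. Thus equality holds in \eqref{eq:chain}, and $w$ is also a minimizer for $\Lambda(X)$. By Proposition~\ref{prop:comp}, $w$ is a nonzero multiple of $\de_eu$. Hence $\int u^{p-1}(\de_eu)\,w\,dx\ne0$, which contradicts $w\in\cM_u$.
\end{proof}

\end{document}
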